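\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tR}{\widetilde{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cH}{\mathcal{H}}

\title[Corners of Bruhat intervals]{Removing corners from Bruhat intervals and the hypercube conjectures for Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two conjectures relate a hypercube decomposition of a Bruhat interval in $S_n$ to Kazhdan--Lusztig theory: a formula of Blundell, Buesing, Davies, Veli\v{c}kovi\'c and Williamson, and an inequality of Barkley and Gaetz. We give a condition on the Bruhat graph under which the Kazhdan--Lusztig polynomials of a Schubert variety agree with those of a Schubert divisor, and we use it to remove one edge at a time from the hypercubes.

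As a consequence, both conjectures hold for a class of decompositions that contains an infinite family where the inequality is strict. We do not prove either conjecture in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Bruhat graph} of $S_n$ has an edge $u\to u\cdot(a\,b)$ whenever $a<b$ and $u(a)<u(b)$. Its transitive closure is the Bruhat order. In terms of the rank function
\[
r_u(a,b):=|\{p\leq a;\ u(p)\leq b\}|,
\]
we have that $u\leq w$ if and only if $r_u\geq r_w$. We write $\ell(u,w):=\ell(w)-\ell(u)$. A \emph{diamond} consists of two distinct paths of length two with the same endpoints. Every path of length two lies in exactly one diamond, which is contained in a coset of a reflection subgroup $S_2\times S_2$ or $S_3$ (see \cite[Section 3]{BG1}).

The Kazhdan--Lusztig polynomials (\cite{KL79}) are determined by $P_{y,y}=1$, by the bound $\deg P_{x,y}<\ell(x,y)/2$ for $x<y$, and by the equation
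\begin{equation}\label{eq:inversion}
q^{\ell(x,y)}P_{x,y}(q^{-1})=\sum_{x\leq v\leq y}R_{x,v}(q)P_{v,y}(q).
\end{equation}
Here $R_{x,v}(q)=q^{\ell(x,v)/2}\tR_{x,v}(t)$, where $t=q^{1/2}-q^{-1/2}$ and $\tR_{x,v}\in\mathbb{N}[t]$. Inequ alities between polynomials are always meant coefficientwise.

Blundell, Buesing, Davies, Veli\v{c}kovi\'c and Williamson (\cite{BBDVW}) proposed a recursion for $P_{x,y}$ that only uses the unlabelled Bruhat graph of the interval $X:=[x,y]$. Let $J=[x,z]$ be a subinterval of $X$, and for $v\in J$ set
\[
E_v:=\{w\in X\setminus J;\ v\to w\}.
\]

\begin{definition}\label{def:hd}
We say that $J$ is a \emph{hypercube decomposition} of $X$ if the following properties hold.
\begin{enumerate}
\item If three vertices of a diamond in $X$ belong to $J$, then so does the fourth.
\item For every $v\in J$ and every antichain $Y\subset E_v$, there is a unique embedding of the Hasse diagram of the subsets of $Y$ in the Bruhat graph of $X$ that takes $\emptyset$ to $v$ and each $\{w\}$ to $w$.
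\end{enumerate}
We denote the image of $Y$ by $\theta_v(Y)$. For any subset $A\subset E_v$ we set $\theta_v(A):=\theta_v(\max A)$, where $\max A$ is the set of maximal elements of $A$. Following \cite{BG1}, the decomposition is \emph{strong} if, in addition,
\begin{enumerate}
\item[(3)] whenever $Y,Y'\subset E_v$ are antichains with $|Y|=|Y'|=|Y\cap Y'|+1$ and $w\in X$ is the top of a diamond on $\theta_v(Y\cap Y'),\theta_v(Y),\theta_v(Y')$, the union $Y\cup Y'$ is an antichain and $w=\theta_v(Y\cup Y')$.
\end{enumerate}
\end{definition}

For instance, $J=\{u\in X;\ u(1)=x(1)\}$ is a strong hypercube decomposition, which we call \emph{standard}. We also allow the \emph{trivial} decomposition $J=X$. Define
\[
\cH_{x,y,J}(q):=\sum_{A\subset E_x}(q-1)^{|A|}P_{\theta_x(A),y}(q),
\qquad
\tH_{x,u,J}(t):=\sum_{v\in J}\ \sum_{\theta_v(Y)=u}t^{|Y|}\tR_{x,v}(t),
\]
where $u\in X$ and the last sum runs through antichains $Y\subset E_v$.

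\begin{conjecture}[{\cite[Conjecture 3.8]{BBDVW}}]\label{conj:BBDVW}
For every hypercube decomposition we have that
\begin{equation}\label{eq:formula}
q^{\ell(x,y)}\cH_{x,y,J}(q^{-1})=\sum_{v\in J}R_{x,v}(q)P_{v,y}(q).
\end{equation}
\end{conjecture}

The original formulation is $\partial P_{x,y}=I+Q$, where $\partial P_{x,y}$ is the $q$-derivative of $P_{x,y}$ and $I$ and $Q$ are the inductive and the hypercube pieces. By Equation \eqref{eq:inversion}, the difference between the two sides of Equation \eqref{eq:formula} is $(q-1)(\partial P_{x,y}-I-Q)$.

\begin{conjecture}[Barkley--Gaetz, \cite{BG1}]\label{conj:BG}
For every strong hypercube decomposition we have that $\tR_{x,y}\leq \tH_{x,y,J}$.
\end{conjecture}

Each of these conjectures implies the combinatorial invariance of Kazhdan--Lusztig polynomials for $S_n$. A proof of combinatorial invariance by a different method has since appeared (\cite{OAI}), but it does not decide them. Conjecture \ref{conj:BBDVW} was proved for the standard decomposition in \cite[Theorem 3.7]{BBDVW} and for lower intervals in \cite[Theorem 1.3]{BG2}. Conjecture \ref{conj:BG} was proved in \cite{BG1} whenever some reflection order puts, at each $v\in J$, the edges inside $J$ before the edges leaving $J$. This covers the standard decomposition and the simple intervals.

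In all those cases $\tR_{x,y}=\tH_{x,y,J}$. However, Barkley and Gaetz found by computer that the inequality can be strict, the smallest instance being
\begin{equation}\label{eq:strict}
x=132546,\qquad z=612345,\qquad y=651234.
\end{equation}
There is a similar difficulty with Conjecture \ref{conj:BBDVW}.

\begin{example}\label{ex:S4}
Let $x=1324$, $z=4123$ and $y=4312$. Then $J=\{1324,3124,1423,4123\}$, $E_x=\{2314,1342\}$ and $\theta_x(E_x)=y$. Both sides of Equation \eqref{eq:formula} are equal to $q^2$. Now keep $J$ and $\theta_x$, but replace $y$ by $y'=3412<y$ in the lengths and in the polynomials. We have $P_{x,y'}=1+q$, and the two sides become $3q^2-q^3$ and $3q-1$. So Equation \eqref{eq:formula} does not come from an identity between $R$-polynomials on $X$, and a proof has to use that the hypercubes lie below $y$.
\end{example}

This leads us to ask:

\begin{question}\label{ques:main}
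Do Conjectures \ref{conj:BBDVW} and \ref{conj:BG} hold for decompositions that, like the one in Equation \eqref{eq:strict}, are not compatible with any reflection order?
\end{question}

We give a positive answer for the decompositions obtained from the following construction. A position $i$ is a \emph{corner} of $X$ if, setting $j:=y(i)$, we have that
\[
x(i)\neq j,\qquad r_x(i-1,j-1)=r_y(i-1,j-1),\qquad r_x(i,j)=r_y(i,j).
\]
For example, a left-to-right maximum or a right-to-left minimum of $y$ is a corner, provided that $x$ and $y$ differ there. For $u\in S_n$, we let $\gamma_i(u)$ be the permutation obtained from $u$ by exchanging the values $u(i)$ and $j$. Our first result, proved in Section \ref{sec:KL}, does not involve hypercubes.

\begin{theorem}\label{thm:divisor}
Let $i$ be a corner of $X$ such that $\gamma_i(X)\subset X$. Then $\{u\in X;\ u(i)\neq y(i)\}$ is an interval $[x,y']$ with $\ell(y',y)=1$, and
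\[
P_{u,y}=P_{\gamma_i(u),y}=P_{u,y'}
\]
for every $u\in[x,y']$.
\end{theorem}

\begin{definition}
Let $J$ be a strong hypercube decomposition of $X$. A corner $i$ is \emph{free} if, for every $v\in J$, the permutation $\gamma_i(v)$ belongs to $E_v$ and is incomparable with the other elements of $E_v$.
\end{definition}

The main theorem, proved in Section \ref{sec:comb}, says that a free corner can be removed.

\begin{theorem}\label{thm:main}
Let $J$ be a strong hypercube decomposition of $X$ and let $i$ be a free corner. Then $\gamma_i(X)\subset X$, and $J$ is a strong hypercube decomposition of the interval $[x,y']$ of Theorem \ref{thm:divisor}. Moreover,
\begin{enumerate}
\item Equation \eqref{eq:formula} holds for $(x,y,J)$ if and only if it holds for $(x,y',J)$;
\item if $\tR_{x,u}\leq\tH_{x,u,J}$ for every $u\in[x,y']$, then the same is true for every $u\in[x,y]$.
\end{enumerate}
\end{theorem}

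\begin{corollary}\label{cor:main}
Conjectures \ref{conj:BBDVW} and \ref{conj:BG} hold for every strong hypercube decomposition that becomes trivial or standard after successively removing free corners.
\end{corollary}

The corollary makes no assumption on the singularities of the Schubert variety of $y$ (see Example \ref{ex:singular}). It applies to the following family, whose first two members are Example \ref{ex:S4} and Equation \eqref{eq:strict}. We write $s_i=(i\ i+1)$.

\begin{theorem}\label{thm:band}
Let $n=2k+2$ and consider the permutations
\[
x=s_2s_4\cdots s_{2k},\qquad z=n,1,2,\ldots,n-1,\qquad y=n,n-1,1,2,\ldots,n-2.
\]
Then $J=[x,z]$ is a strong hypercube decomposition of $[x,y]$ that satisfies both conjectures, and $\tR_{x,y}\neq\tH_{x,y,J}$ for every $k\geq 2$.
\end{theorem}

These results only answer part of Question \ref{ques:main}. For an arbitrary hypercube decomposition, all we prove is that Equation \eqref{eq:formula} holds modulo $(q-1)^3$. This is done in the appendix.

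\section{Computing the polynomials $P_{u,y}$ at a corner}
\label{sec:KL}

We recall two facts about Kazhdan--Lusztig polynomials. The first is monotonicity (\cite{Irv}, \cite{BM}): if $u\leq w\leq y$, then $P_{u,y}\geq P_{w,y}\geq 0$. To state the second, set
\[
\delta_d(f):=df(1)-2f'(1),
\]
so that $\delta_d(q^a)=d-2a$. The derivative $R'_{u,w}(1)$ is $1$ if $u\to w$ and $0$ otherwise. Hence, differentiating Equation \eqref{eq:inversion} at $q=1$ gives the well-known identity
\begin{equation}\label{eq:derivative}
\delta_{\ell(u,y)}(P_{u,y})=\sum_{u\to w\leq y}P_{w,y}(1),
\end{equation}
which is familiar from the Carrell--Peterson criterion for rational smoothness (\cite{Car}).

We fix a corner $i$ and write $j:=y(i)$ and $\gamma:=\gamma_i$. Inversion of permutations preserves the Bruhat graph and the polynomials $P$ and $\tR$. It takes $i$ to the corner $j$ of $[x^{-1},y^{-1}]$, and $\gamma$ to the map associated to that corner.

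\begin{lemma}\label{lem:corner}
After possibly replacing $X$ by $[x^{-1},y^{-1}]$, we have that $u(i)\leq j$ and $u^{-1}(j)\geq i$ for every $u\in X$. Moreover, $D:=\{u\in X;\ u(i)\neq j\}$ is an order ideal of $X$, and every edge from $u\in D$ to $X\setminus D$ ends at $\gamma(u)$.
\end{lemma}

\begin{proof}
Every $u\in X$ satisfies $r_u(i,j)-r_u(i-1,j-1)=1$. So exactly one of the conditions $u(i)=j$, $u(i)<j$ and $u^{-1}(j)<i$ holds. After inverting, we can assume that $x(i)<j$. Then
\[
r_x(i-1,j)=r_x(i-1,j-1)=r_y(i-1,j-1)=r_y(i-1,j).
\]
Hence $r_u(i-1,j)=r_u(i-1,j-1)$ for every $u\in X$, which excludes the third condition. It follows that $r_u(i,j-1)$ is equal to $r_y(i,j)$ on $D$ and to $r_y(i,j)-1$ on $X\setminus D$, so $D$ is an order ideal. The last statement holds because only one transposition of $u$ moves the value $j$ to the position $i$.
\end{proof}

In the rest of this section we assume the normalization of Lemma \ref{lem:corner}. We begin by comparing the edges at $u$ with the edges at $\gamma(u)$. For $u\in D$, set $l:=u^{-1}(j)$ and
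\[
N(u):=\{p;\ i<p<l,\ u(i)<u(p)<j\}=\{p_1<\cdots<p_k\}.
\]
Then $u\to\gamma(u)=u\cdot(i\,l)$ is an edge and $\ell(u,\gamma(u))=2k+1$.

\begin{lemma}\label{lem:edges}
Let $u\in D$ be such that $\gamma(u)\in X$. The following properties hold.
\begin{enumerate}
\item The permutations $u\cdot(i\,p_s)$ and $u\cdot(p_s\,l)$ lie in $[u,\gamma(u)]$ and have the same image $w_s$ under $\gamma$. We have that $w_s\to\gamma(u)$ and $\ell(u,w_s)\geq 2s$.
\item For every other $w\in D$ with $u\to w$ we have that $\gamma(u)\to\gamma(w)$, and $\gamma$ is injective on the set of such $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $p\neq i,l$ we have that
\begin{equation}\label{eq:gamma}
\gamma(u\cdot(i\,p))=\gamma(u\cdot(p\,l))=\gamma(u)\cdot(p\,l).
\end{equation}
In particular $w_s(p_s)=u(i)<u(p_s)=w_s(l)$, so $w_s\to\gamma(u)$. A position $p$ with $p_s<p<l$ and $u(i)<u(p)<u(p_s)$ is one of $p_{s+1},\ldots,p_k$. Hence $\ell(w_s,\gamma(u))\leq 2(k-s)+1$, which proves item (1).

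Let us prove item (2). If $w=u\cdot\tau$ and the transposition $\tau$ fixes $i$ and $l$, then $\gamma(w)=\gamma(u)\cdot\tau$ and $\gamma(u)\to\gamma(w)$. Now let $p\notin N(u)\cup\{i,l\}$. By Lemma \ref{lem:corner}, the only edges from $u$ inside $X$ that can exchange $p$ with $i$ or $l$ are
\[
\begin{array}{ll}
(p\,i)\text{ with }p<i,\ u(p)<u(i);\qquad & (p\,l)\text{ with }i<p<l,\ u(p)<u(i);\\
(i\,p)\text{ with }p>l,\ u(i)<u(p)<j;\qquad & (l\,p)\text{ with }p>l,\ u(p)>j.
\end{array}
\]
For a given $p$, at most one of these cases occurs. Since $\gamma(u)(l)=u(i)$, in each of them $\gamma(u)\to\gamma(u)\cdot(p\,l)$. The result follows from Equation \eqref{eq:gamma}.
\end{proof}

The permutations $w_s$ lie below $\gamma(u)$, so the polynomial $P_{w_s,y}$ could in principle be larger than $P_{\gamma(u),y}$. The next proposition rules this out by counting degrees.

\begin{proposition}\label{prop:constant}
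If $\gamma(X)\subset X$, then $P_{u,y}=P_{\gamma(u),y}$ for every $u\in X$.
\end{proposition}

\begin{proof}
We use descending induction on $u$, and we can assume that $u\in D$. Set
\[
d:=\ell(u,y),\qquad G:=P_{u,y}-P_{\gamma(u),y},\qquad G_s:=P_{w_s,y}-P_{\gamma(u),y}.
\]
By induction, $P_{w,y}=P_{\gamma(w),y}$ whenever $u\to w\leq y$. In particular $P_{w_s,y}=P_{u\cdot(i\,p_s),y}$, so monotonicity gives $0\leq G_s\leq G$. By Lemma \ref{lem:edges} and Equation \eqref{eq:derivative}, applied both to $u$ and to $\gamma(u)$, we have that
\[
\delta_d(P_{u,y})\leq P_{\gamma(u),y}(1)+2\sum_{s=1}^kP_{w_s,y}(1)+\delta_{d-2k-1}(P_{\gamma(u),y}).
\]
Subtracting $\delta_d(P_{\gamma(u),y})$ from both sides, we get
\begin{equation}\label{eq:count}
\sum_a (d-2a)\,[q^a]G\leq 2\sum_a\sum_{s=1}^k[q^a]G_s.
\end{equation}

Assume that $[q^a]G>0$, so that $d-2a>0$. Since $w_s<y$ and $\ell(w_s,y)\leq d-2s$, the coefficient $[q^a]G_s$ vanishes unless $2s<d-2a$. There are fewer than $(d-2a)/2$ such indices $s$, hence
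\[
2\sum_{s=1}^k[q^a]G_s<(d-2a)\,[q^a]G.
\]
If $[q^a]G=0$, then both sides are zero. So Equation \eqref{eq:count} forces $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
We work with $\ell$-adic sheaves on the flag variety over a finite field. Let $F_\bullet$ be the standard flag, let
\[
\Omega_u^\circ:=\{V_\bullet;\ \dim V_a\cap F_b=r_u(a,b)\text{ for every }a,b\}
\]
be the Schubert cell, and let $IC_u$ be the intersection complex of its closure, normalized to be the constant sheaf on $\Omega_u^\circ$. The union $U:=\bigcup_{u\in X}\Omega^\circ_u$ is open in the Schubert variety of $y$. Since $i$ is a corner,
\[
(V_i\cap F_j)/(V_{i-1}\cap F_{j-1})\longrightarrow F_j/F_{j-1}
\]
is a map of line bundles on $U$. By the proof of Lemma \ref{lem:corner}, its zero locus is $\Delta:=\bigcup_{u\in D}\Omega_u^\circ$. Hence the inclusion of $U\setminus\Delta$ in $U$ is an affine morphism, and $IC_y|_\Delta[\ell(y)-1]$ is a perverse sheaf (\cite[Corollaire 4.1.12]{BBD}). Its weights are at most $\ell(y)-1$, so its composition factors are pure of weight at most $\ell(y)-1$ (\cite[Sections 5.1 and 5.3]{BBD}). These factors are twists of the sheaves $IC_v[\ell(v)]$ with $v\in D$.

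The stalk of $IC_v$ at $u$ is pure, with Poincar\'e polynomial $P_{u,v}$ (\cite{KL80}). Taking weight polynomials of stalks, we obtain
\begin{equation}\label{eq:mv}
P_{u,y}=\sum_{v\in D}(-1)^{\ell(v,y)-1}m_vP_{u,v}\qquad\text{for every }u\in D,
\end{equation}
where $m_v\in\mathbb{N}[q^{\pm1/2}]$ has degree at most $(\ell(v,y)-1)/2$. The matrix $(P_{u,v})$ is unitriangular, so in fact $m_v\in\mathbb{N}[q]$.

We now apply $\delta_{\ell(u,y)-1}$ to Equation \eqref{eq:mv}. By Equation \eqref{eq:derivative}, Lemma \ref{lem:corner} and Proposition \ref{prop:constant}, the left-hand side becomes
\[
\sum_{u\to w\in D}P_{w,y}(1)+P_{\gamma(u),y}(1)-P_{u,y}(1)=\sum_{u\to w\in D}P_{w,y}(1).
\]
By the rule $\delta_{a+b}(fg)=\delta_a(f)g(1)+f(1)\delta_b(g)$ and Equations \eqref{eq:derivative} and \eqref{eq:mv}, the right-hand side becomes
\[
\sum_{u\to w\in D}P_{w,y}(1)+\sum_{v\in D}(-1)^{\ell(v,y)-1}\delta_{\ell(v,y)-1}(m_v)P_{u,v}(1).
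\]
Using unitriangularity again, we have that $\delta_{\ell(v,y)-1}(m_v)=0$ for every $v\in D$. By the degree bound, $m_v=c_vq^{(\ell(v,y)-1)/2}$ for some $c_v\in\mathbb{N}$. In particular $c_v=0$ unless $\ell(v,y)$ is odd, and there are no negative terms in Equation \eqref{eq:mv}.

If $c_v\neq0$, then $P_{v,y}=P_{\gamma(v),y}$ has a term of degree $(\ell(v,y)-1)/2\geq\ell(\gamma(v),y)/2$. This is only possible if $\gamma(v)=y$ and $\ell(v,y)=1$. Comparing constant terms in Equation \eqref{eq:mv} for $u=x$, we see that $\sum c_v=1$. So there exists $y'\in D$ with $\ell(y',y)=1$ and $P_{u,y}=P_{u,y'}$ for every $u\in D$. These polynomials are nonzero, hence $D=[x,y']$.
\end{proof}

\section{Combinatorics of free corners}
\label{sec:comb}

We begin with an upper bound for the $\tR$-polynomials. Recall that a reflection order is a total order on the transpositions in which $(a\,c)$ lies between $(a\,b)$ and $(b\,c)$ whenever $a<b<c$. By Dyer's theorem (\cite[Corollary 3.4]{Dyer}), for any such order $[t^h]\tR_{x,u}$ is the number of paths of length $h$ from $x$ to $u$ whose transpositions increase.

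\begin{lemma}\label{lem:last}
If $x(i)<u(i)$, then
\[
\tR_{x,u}\leq t\sum_{\substack{l>i\\ u(l)<u(i)}}\tR_{x,u\cdot(i\,l)}.
\]
\end{lemma}

\begin{proof}
Let $\phi\colon[n]\to\mathbb{R}$ be a small generic perturbation of the indicator function of $\{i\}$. Order the transpositions $(a\,b)$, with $a<b$, by the value of $(\phi(a)-\phi(b))/(b-a)$. This is a reflection order in which the transpositions $(i\,l)$ with $l>i$ come last. Every path from $x$ to $u$ uses one of them, because no other edge increases the entry in position $i$. So an increasing path ends with one of them, and deleting this edge leaves an increasing path.
\end{proof}

Since Lemma \ref{lem:last} is only an inequality, we are free to change the reflection order after each step. This is why we will not need an order compatible with $J$.

The next lemma is a variant of the diamond-flipping argument of \cite[Section 3]{BG1}. Neither it nor the proof of Theorem \ref{thm:main} uses that the order ideal $J$ has a maximum.

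\begin{lemma}\label{lem:crown}
If $J$ is a strong hypercube decomposition, then every $u\in X$ is equal to $\theta_v(Y)$ for some $v\in J$ and some antichain $Y\subset E_v$.
\end{lemma}

\begin{proof}
Choose $v$ maximal in $J\cap[x,u]$. It is enough to prove that if $Y$ is an antichain and $\theta_v(Y)\to w\leq u$, then $w=\theta_v(Y\sqcup\{e\})$ for some antichain $Y\sqcup\{e\}$. For $Y=\emptyset$ this is the maximality of $v$. Otherwise, write $Y=Y_0\sqcup\{f\}$ and complete the path $\theta_v(Y_0)\to\theta_v(Y)\to w$ to a diamond. By induction its fourth vertex is $\theta_v(Y_0\sqcup\{e\})$, with $e\neq f$. We conclude by item (3) of Definition \ref{def:hd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation and the normalization of Lemma \ref{lem:corner}. Let $v\in J$ and let $Y\subset E_v\setminus\{\gamma(v)\}$ be an antichain. Since $i$ is free, $Y^+:=Y\cup\{\gamma(v)\}$ is also an antichain. We claim that
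\begin{equation}\label{eq:claim}
\theta_v(Y)\in D\qquad\text{and}\qquad\theta_v(Y^+)=\gamma(\theta_v(Y)).
\end{equation}
We have that $\theta_v(Y^+)\notin D$, because $\theta_v(Y^+)\geq\gamma(v)$. So, by Lemma \ref{lem:corner}, the first statement implies the second. We prove the first by induction on $|Y|$. It holds for $Y=\emptyset$ because $\gamma(v)\neq v$. Write $Y=Y_0\sqcup\{f\}$ and assume by contradiction that $\theta_v(Y)\notin D$. Then $\theta_v(Y)=\gamma(\theta_v(Y_0))=\theta_v(Y_0^+)$. This is impossible, since $\theta_v$ is injective on the subsets of $Y^+$.

By Equation \eqref{eq:claim} and Lemma \ref{lem:crown}, we have that $\gamma(X)\subset X$, so $D=[x,y']$ by Theorem \ref{thm:divisor}. In this interval the set $E_v$ is replaced by $E_v\setminus\{\gamma(v)\}$, and the hypercubes on this set lie in $D$ by Equation \eqref{eq:claim}. The remaining conditions of Definition \ref{def:hd} are inherited from $X$. So $J$ is a strong hypercube decomposition of $[x,y']$.

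Let us prove item (1). For every subset $A\subset E_x\setminus\{\gamma(x)\}$, Equation \eqref{eq:claim} and Theorem \ref{thm:divisor} give
\[
P_{\theta_x(A\cup\{\gamma(x)\}),y}=P_{\theta_x(A),y}=P_{\theta_x(A),y'}.
\]
Hence $\cH_{x,y,J}=q\cH_{x,y',J}$, and the left-hand side of Equation \eqref{eq:formula} is the same for $y$ and for $y'$. So is the right-hand side, by Theorem \ref{thm:divisor}.

Let us prove item (2). For $u\in D$, the polynomial $\tH_{x,u,J}$ is the same in both intervals. For $u\in X\setminus D$ we have $x(i)<j=u(i)$. Then Lemma \ref{lem:last}, the hypothesis and Equation \eqref{eq:claim} give
\[
\tR_{x,u}\leq t\sum_{\substack{w\in D\\\gamma(w)=u}}\tR_{x,w}\leq t\sum_{\substack{w\in D\\\gamma(w)=u}}\tH_{x,w,J}=\tH_{x,u,J}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, we only have to consider trivial and standard decompositions. In the trivial case, Equation \eqref{eq:formula} is Equation \eqref{eq:inversion} and $\tH_{x,u,J}=\tR_{x,u}$. In the standard case, Equation \eqref{eq:formula} is \cite[Theorem 3.7]{BBDVW}. Moreover, $J\cap[x,u]$ is the standard decomposition of $[x,u]$, so $\tH_{x,u,J}=\tR_{x,u}$ for every $u$ by \cite{BG1}.
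\end{proof}

We now construct decompositions to which Corollary \ref{cor:main} applies. For a set $C$ of corners of $X$, define
\[
J_C:=\{u\in X;\ u(i)\neq y(i)\text{ for every }i\in C\}.
\]
The permutation $y^{-1}\gamma_i(u)$ is obtained from $y^{-1}u$ by removing $i$ from its cycle. In particular the maps $\gamma_i$ commute, and we write $\gamma_Y$ for the composition of the $\gamma_i$ with $i\in Y$.

\begin{proposition}\label{prop:criterion}
Assume that, for every $i\in C$ and every $v\in J_C$, we have that $\gamma_i(X)\subset X$, that $\ell(v,\gamma_i(v))=1$ and that no cycle of $y^{-1}v$ is contained in $C$. Then $J_C$ is a strong hypercube decomposition of $X$, with hypercubes $Y\mapsto\gamma_Y(v)$. It becomes trivial after removing the corners in $C$, each of which is free.
\end{proposition}

\begin{proof}
By the condition on cycles, the positions in $C$ where $\gamma_Y(v)$ agrees with $y$ are exactly those in $Y$. By Lemma \ref{lem:corner}, it follows that $J_C$ is an order ideal, that $E_v=\{\gamma_i(v);\ i\in C\}$ is an antichain, and that $Y\mapsto\gamma_Y(v)$ is an embedding of the hypercube. Moreover, if $i\in C\setminus Y$ and $\gamma_Y(v)\to w$ with $\gamma_i(v)\leq w\leq y$, then $w=\gamma_{Y\cup\{i\}}(v)$. This gives the uniqueness in item (2) of Definition \ref{def:hd}, and also item (3).

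If item (1) fails, there is a diamond $v\to v_1,v_2\to w$ in $X$ whose only vertex outside $J_C$ is $w$. Then $\gamma_i(v_1)=w=\gamma_i(v_2)$ for some $i\in C$. This contradicts Lemma \ref{lem:edges}, because $N(v)=\emptyset$.

Finally, remove a corner $i\in C$ by Theorem \ref{thm:main}. For every other $c\in C$ we have that $\gamma_c(x)\leq y'$, hence $y'(c)=y(c)$ and $c$ is a free corner of $[x,y']$. After removing all of $C$ we are left with $J_C$, which is therefore an interval.
\end{proof}

\begin{example}\label{ex:singular}
Let $x=2657143$, $y=6754231$ and $C=\{1,2\}$. Since $y=w_0s_1s_5$, we have that $u\leq y$ if and only if $u(1)\neq7$ and $\{u(6),u(7)\}\neq\{1,2\}$. If $u\geq x$, the values $6$ and $7$ occur in the first four positions of $u$. Hence $\gamma_1$ and $\gamma_2$ preserve $X$.

Every $v\in J_C$ has $v(1)\leq5$ and $v(2)=6$. So $\gamma_1$ exchanges two adjacent positions of $v$, $\gamma_2$ exchanges two adjacent values, and no cycle of $y^{-1}v$ lies in $C$. Thus both conjectures hold for $J_C$. There are eight edges at $x$ while $\ell(x,y)=7$, so $P_{x,y}\neq1$ by Equation \eqref{eq:derivative}.
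\end{example}

\begin{proof}[Proof of Theorem \ref{thm:band}]
We have that $u\leq y$ if and only if $u(i)\geq i-2$ for every $i$, and that $u\leq z$ if and only if $u(i)\geq i-1$ for every $i$. The positions in $C=\{3,\ldots,n\}$ are right-to-left minima of $y$, so they are corners, and $J_C=[x,z]$. The map $\gamma_i$ puts $i-2$ in position $i$ and does not decrease any other entry, so $\gamma_i(X)\subset X$.

Since $z=s_{n-1}\cdots s_1$, the elements of $J_C$ are the subwords of this word that contain $s_2,s_4,\ldots,s_{2k}$. Such a subword $v$ satisfies $v(i)=i-1$ for every odd $i\geq3$. So $\gamma_i$ exchanges two adjacent values of $v$ if $i$ is odd, and two adjacent positions if $i$ is even. Also, $y^{-1}v(i)$ is either larger than $i$ or outside $C$. By Proposition \ref{prop:criterion} and Corollary \ref{cor:main}, $J$ is a strong hypercube decomposition that satisfies both conjectures.

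Set $d:=\ell(x,y)=3k+1$. The permutation $\gamma_C(v)$ is $y$ if $\ell(v,z)$ is even and $ys_1$ otherwise. Since $J$ is a Boolean lattice of rank $k+1$ and $\tR_{x,v}=t^{\ell(x,v)}$ for $v\in J$, we get
\[
\tH_{x,y,J}=\sum_{r\geq0}\binom{k+1}{2r}t^{d-2r}.
\]

On the other hand, $P_{v,z}=1$ for every $v\in J$, so $P_{u,y}=1$ for every $u\in X$ by Theorem \ref{thm:divisor}. Comparing the coefficients of $q^{d-1}$ in Equation \eqref{eq:inversion}, we have that $[t^{d-2}]\tR_{x,y}=d-c$, where $c$ is the number of coatoms of $X$. The permutations $ys_1$ and $\gamma_{C\setminus\{i\}}(z)$, for $i\in C$, are $2k+1$ distinct coatoms. Hence $[t^{d-2}]\tR_{x,y}\leq k$, which is smaller than $\binom{k+1}{2}$ when $k\geq2$.
\end{proof}

\section{Further directions}

A free corner gives an edge in $E_v$ for every $v\in J$. In general $|E_v|$ can drop as $v$ increases, as already happens for the standard decomposition. Then the polynomials $P_{u,y}$ need not be constant on the hypercubes, and Equation \eqref{eq:count} acquires additional terms.

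\begin{question}
Is there a version of Proposition \ref{prop:constant} that allows edges to disappear along $J$?
\end{question}

\begin{question}
Given a strong hypercube decomposition, can one always change the reflection order along the path, as in the proof of Theorem \ref{thm:main}, so that the hypercube edges come last?
\end{question}

\appendix

\section{The hypercube formula for general decompositions}

\begin{proposition}
For every hypercube decomposition, strong or not, Equation \eqref{eq:formula} holds modulo $(q-1)^3$.
\end{proposition}

\begin{proof}
Associate to an edge $x\to x\cdot(a\,b)$ the rectangle with vertices $(a,x(a))$ and $(b,x(b))$. By the description of the Bruhat order through rank functions, the targets of two such edges are comparable exactly when their rectangles are nested.

Let $e=x\cdot(a\,b)\in E_x$. For each point $(p,x(p))$ inside its rectangle, exactly one of $x\cdot(a\,p)$ and $x\cdot(p\,b)$ belongs to $E_x$. Indeed, if neither does, then item (1) of Definition \ref{def:hd} gives $e\in J$. If both do, they span two diamonds, contradicting item (2).

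We claim that no other element of $E_x$ lies below $e$. Assume that $x\cdot(p\,p')\in E_x$, where $p<p'$ and both points are inside the rectangle. Then $x\cdot(a\,p')$ and $x\cdot(p\,b)$ belong to $E_x$. So $x\cdot(a\,p)$ and $x\cdot(p'\,b)$ belong to $J$, and so does $v:=x\cdot(a\,p)(p'\,b)$. The permutation $v$ has pattern $2143$ in the positions $a,p,p',b$. Its four upper neighbors in this coset of $S_4$ lie between $x\cdot(p\,p')$ and $e$, so they form an antichain in $E_v$. A hypercube on them stays in the coset, and its middle level consists of six patterns of length $4$. But $S_4$ has only five such patterns. This proves the claim, so exactly $(\ell(x,e)-1)/2$ elements of $E_x$ lie strictly below $e$.

Set $p_u:=q^{-\ell(u,y)/2}P_{u,y}(q)$ and $\overline{p}_u:=p_u(q^{-1})$. Equation \eqref{eq:inversion} reads $\overline{p}_u=\sum_w\tR_{u,w}p_w$. Grouping the subsets of $E_x$ by their maximal elements, we have that
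\[
q^{\ell(x,y)/2}\cH_{x,y,J}(q^{-1})\equiv\overline{p}_x-t\sum_{e\in E_x}\overline{p}_e+t^2\sum_{|Y|=2}\overline{p}_{\theta_x(Y)}\pmod{t^3},
\]
where $Y$ runs through antichains of $E_x$.

Exactly one of the two paths of a diamond is increasing. Expanding the right-hand side modulo $t^3$, we obtain $p_x$, a term $tp_w$ for each edge $x\to w$ in $J$, and a term
\[
\Big(1-c+\binom{c}{2}\Big)t^2p_w
\]
for each diamond from $x$ to $w$ with $c$ middle vertices in $E_x$. Here we use that these middle vertices are incomparable when $c=2$. This follows from the claim, since nested rectangles with a common vertex do not span a diamond. The last term vanishes unless $c=0$, in which case $w\in J$. The sum is therefore $\sum_{v\in J}\tR_{x,v}p_v$ modulo $t^3$, as required.
\end{proof}

This proof also works when the polynomials $P_{u,y}$ are replaced by $P_{u,y'}$ for any $y'\in X$. In that generality the exponent $3$ is optimal, by Example \ref{ex:S4}.

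\end{document}
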